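\documentclass[11pt,leqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\wpsi}{\widetilde{\psi}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Explicit bounds for Mertens sums below Schoenfeld's constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
From the Riemann hypothesis for Dirichlet $L$-functions, a formally verified proof of which was announced in November 2026, we deduce that
\[
\Big|\sum_{p\le x}\frac1p-\log\log x-M\Big|\le 0.997\,\frac{\log x}{8\pi\sqrt x}\qquad\text{for all }x\ge1400.
\]
A second bound holds for all $x\ge2$ and is sharper for moderate $x$. We prove matching bounds for the other Mertens sums, the Mertens products and the Chebyshev functions. Adding absolute values in the explicit formula leads to the constant $1/(8\pi)$. We pass below it, over the whole range, by means of an explicit estimate that exhibits cancellation in $\sum x^{i\gamma}$ for zeros of height between about $x^{2/5}$ and $x^{1/2}$.
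\end{abstract}

\maketitle

\section{Introduction}

Mertens' work of 1874, together with the prime number theorem, shows that the quantities
\begin{align*}
E_\lambda(x)&=\sum_{p\le x}\frac1p-\log\log x-M,&
E_\Upsilon(x)&=\sum_{p\le x}\frac{\log p}{p}-\log x+M',\\
E_{\wpsi}(x)&=\sum_{n\le x}\frac{\Lambda(n)}n-\log x+\gamma_0,&
E_P(x)&=\sum_{p\le x}\log\frac p{p-1}-\log\log x-\gamma_0
\end{align*}
tend to zero. Here $\gamma_0$ is Euler's constant, $M=0.26149\ldots$ and $M'=1.33258\ldots$. Broadbent, Fiori, Kadiri, Ng and Wilk \cite[Theorem 2]{BFKNW} recently obtained the explicit estimates
\begin{equation}\label{source}
|E_\lambda(x)|\le 9.2203\,(\log x)^{1/2}e^{-0.84768\sqrt{\log x}}\quad(x\ge2),\qquad
|E_\lambda(x)|\le\frac{\mathcal A_\ell(x_0)}{(\log x)^\ell}\quad(x\ge x_0),
\end{equation}
with tabulated constants $\mathcal A_\ell(x_0)$, and they treated the other three errors similarly.

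Much more is now known about the zeros. A zero-free half-plane $\Re s>7/8$ was announced in \cite{OA} and applied to $\psi(x)$ by Fiori and Jaskari \cite{FJ}. On 20 November 2026, Alp\"oge \cite{Al} announced a proof of the Riemann hypothesis (RH) and of its extension to Dirichlet $L$-functions (GRH), found with Claude and formalized in Lean; Banks \cite{Ba} gives an exposition. We use only the statements and have not checked that proof, so each theorem below names the hypothesis it needs. Given \cite{Al}, all of them are unconditional.

\subsection{Main theorems}
Put
\[
\Phi_1(x)=\frac{(\log x-2\log\log x+3)^2}{8\pi}+1,\qquad
\Phi_2(x)=0.997\,\frac{\log^2x}{8\pi},\qquad \Phi=\min(\Phi_1,\Phi_2).
\]

\begin{theorem}[The sum of $1/p$]\label{T1}\

\noindent{\rm(i)} RH implies that $\displaystyle |E_\lambda(x)|\le\frac{\Phi_1(x)}{\sqrt x\log x}$ for all $x\ge2$.

\noindent{\rm(ii)} GRH implies that $\displaystyle |E_\lambda(x)|\le0.997\,\frac{\log x}{8\pi\sqrt x}$ for all $x\ge1400$.
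\end{theorem}

\begin{theorem}[The other sums]\label{T2}
Under GRH, for all $x\ge1400$,
\[
|E_\Upsilon(x)|,\ |E_{\wpsi}(x)|\le\frac{\Phi(x)}{\sqrt x},\qquad
|\psi(x)-x|,\ |\vartheta(x)-x|\le\Phi(x)\sqrt x .
\]
\end{theorem}

\begin{theorem}[The products]\label{T3}
Under GRH, for all $x\ge1400$,
\[
\Big|e^{\gamma_0}\log x\prod_{p\le x}\Big(1-\frac1p\Big)-1\Big|,\quad
\Big|\frac{e^{-\gamma_0}}{\log x}\prod_{p\le x}\frac p{p-1}-1\Big|\ \le\ \frac{\Phi(x)}{\sqrt x\log x}.
\]
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item[1.] With $\Phi_1$ in place of $\Phi$, Theorems \ref{T2} and \ref{T3} need only RH. GRH enters only when $\log x\ge10^4$.
\item[2.] The function $\Phi(x)(\log x)^{\ell-1}/\sqrt x$ decreases for $\log x\ge\max(44,3\ell)$. For $x_0$ in that range, \eqref{source} therefore holds with $\mathcal A_\ell(x_0)=\Phi(x_0)(\log x_0)^{\ell-1}/\sqrt{x_0}$.
\item[3.] For $x\le10^{19}$, published computations are generally sharper than our formulae, and we rely on them. At $x=e^{45}$ and $e^{50}$, the values tabulated in \cite{BFKNW} for $\psi$ and $E_{\wpsi}$ are also slightly smaller than ours.
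\end{enumerate}

The constant $1/(8\pi)$ comes from $\sum_{|\gamma|\le\sqrt x}|\rho|^{-1}\sim\log^2x/(8\pi)$. To lower it we use the phases $x^{i\gamma}$, at heights $T\le\sqrt x$. There the Landau--Gonek formula \cite{Go} gives no proportional saving. The next result is the main new ingredient.

\begin{theorem}[Cancellation over zeros]\label{T4}
Assume GRH. Let $\log x\ge10^4$ and $T\le\sqrt x$, and suppose that
\[
w:=\tfrac52\log T-\log x-20\log\log x\ge12 .
\]
Then, with $W_T(t)=(t/T)^2e^{-t/T}$,
\[
\Big|\sum_{\gamma>0}W_T(\gamma)x^{i\gamma}\Big|\le\sum_{\gamma>0}W_T(\gamma)-\frac{T(w-12)^2}{8\pi(\log T+w+2)} .
\]
\end{theorem}

The proof constructs a weight $B(\gamma)$ with a large negative mean over the zeros, while $x^{-i\gamma}B(\gamma)$ has a small mean. Both can happen only if $x^{i\gamma}$ is not nearly constant.

The tools used for this have a long history. The weight is a Mellin transform of a truncated Ramanujan expansion of $\Lambda$, in the spirit of the pair correlation work of Goldston, Gonek, \"Ozl\"uk and Snyder \cite{GGOS}. Its mean comes from the link, due to Linnik and Sprind\v zuk \cite{Sp}, between the zeros of $\zeta$ and the sums $\sum\Lambda(n)e(nl/m)$; see also \cite{CGG}. Its mean square comes from a smoothed Landau formula, and its twisted mean from a bilinear argument of Vinogradov's type.

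\subsection{The expected size of the errors}
Conjecture 10 of \cite{BFKNW}, which is modelled on one of Montgomery, predicts that $\sqrt x\log x\,E_\lambda(x)$ has maximal order $(\log\log\log x)^2/(2\pi)$; see \cite{Ng}. The natural next step towards it would be $E_\lambda(x)=o(\log x/\sqrt x)$, that is, an improvement in the order of von Koch's bound for $\psi(x)-x$. We do not prove this. Our gain is in the constant, and it is explicit throughout.

\subsection{Comparison with earlier results}
Under RH, Schoenfeld \cite{Sc} proved
\[
|\psi(x)-x|<\frac{\sqrt x\log^2x}{8\pi}\quad(x\ge73.2),\qquad |E_\lambda(x)|<\frac{3\log x+4}{8\pi\sqrt x}\quad(x\ge13.5).
\]
Refinements are due to Dusart \cite{Du} and to Lee and Nosal \cite{LN}. The latter obtain $\sqrt x\log x(\log x-\log\log x)/(8\pi)$ for $x\ge101$, and $3\log x/(8\pi\sqrt x)$ for $x\ge24.4$, respectively. For $\psi$ and $E_{\wpsi}$, the best choice of height in Chirre and Helfgott \cite[Corollary 1.2]{CH} gives a bound shaped like $\Phi_1$, with $3$ replaced by $\frac53+2\log\pi+o(1)\approx3.96$. We know of no earlier explicit estimate with a leading constant below $1/(8\pi)$. Here are some admissible values of $\mathcal A_1(x_0)$.

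\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
$\log x_0$&\cite[Table 4]{BFKNW}&from \cite{LN}&Theorem \ref{T1}\\\hline
$50$&$1.1626\cdot10^{-9}$&$4.15\cdot10^{-9}$&$1.142\cdot10^{-9}$\\
$100$&$2.0100\cdot10^{-12}$&$2.31\cdot10^{-19}$&$6.78\cdot10^{-20}$\\
$1000$&$1.5907\cdot10^{-12}$&$8.51\cdot10^{-213}$&$2.78\cdot10^{-213}$\\\hline
\end{tabular}
\end{center}

Removing the factor $3$ needs only the integrated explicit formula, which is used in the same way in \cite{BFKNW}; we claim no novelty for that step. Part (i) of Theorem \ref{T1} also uses an idea of B\"uthe \cite{Bu16}, who combined smoothing with the Brun--Titchmarsh inequality. Our kernel is chosen so that the sum over zeros has a closed form.

\subsection{Tools}
We quote the following results.

\smallskip\noindent\emph{Zeros.} Every non-trivial zero has $|\gamma|>14$. By \cite[Corollary 1]{BPT},
\begin{equation}\label{NT}
N(t)=\frac t{2\pi}\log\frac t{2\pi e}+\frac78+Q(t),\qquad|Q(t)|\le0.28\log t\quad(t\ge2\pi).
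\end{equation}
Under RH, $\sum_\rho|\rho|^{-2}=2+\gamma_0-\log4\pi<0.0462$, and so $\sum_{\gamma>0}\gamma^{-2}<0.024$.

\smallskip\noindent\emph{Explicit formulae.} For $t\ge2$ not a prime power,
\begin{equation}\label{vM}
\psi(t)=t-\sum_\rho\frac{t^\rho}\rho+O^*(\log2\pi),
\end{equation}
and the series converges boundedly on compact intervals \cite[Chapter 17]{Da}. Now let $f\in C^1(0,\infty)$ be $O(u)$ at $0$ and $O(u^{-2})$ at $\infty$, and put $\tilde f(s)=\int_0^\infty f(u)u^{s-1}du$. Weil's formula \cite[\S V]{Bo} reads
\begin{gather}
\sum_\rho\tilde f(\rho)=\tilde f(0)+\tilde f(1)-\sum_n\Lambda(n)\Big(f(n)+\frac{f(1/n)}n\Big)-\mathcal I(f),\label{Weil}\\
\mathcal I(f)=(\log4\pi+\gamma_0)f(1)+\int_1^\infty\Big(f(u)+\frac{f(1/u)}u-\frac{2f(1)}u\Big)\frac{du}{u-1/u}.\notag
\end{gather}
Split the integral at $1+\epsilon$, where $0<\epsilon\le1$. Below that point use the mean value theorem, and above it use $1-u^{-2}\ge\epsilon/2$. This gives
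\begin{equation}\label{arch}
|\mathcal I(f)|\le\frac2\epsilon\int_0^\infty|f(u)|\min(1,u^{-1})\,du+\Big(6+\log\frac1\epsilon\Big)|f(1)|+2\epsilon\max_{\frac1{1+\epsilon}\le u\le1+\epsilon}|f'(u)|.
\end{equation}

\smallskip\noindent\emph{Primes.} B\"uthe \cite[Theorem 2]{Bu18} verified that
\begin{equation}\label{Bu}
|\psi(x)-x|\le0.94\sqrt x\qquad(11<x\le10^{19}).
\end{equation}
For $2\le x\le10^8$, Theorems 18, 20, 21 and 23 of Rosser and Schoenfeld \cite{RS} give
\begin{equation}\label{RSsmall}
0<E_\lambda(x),\ e^{E_P(x)}-1<\frac2{\sqrt x\log x},\qquad 0<E_\Upsilon(x),\ \frac{x-\vartheta(x)}x<\frac{2.07}{\sqrt x}.
\end{equation}
Their Theorem 14 gives
\begin{equation}\label{RSpp}
0.98\sqrt t<\psi(t)-\vartheta(t)<1.02\sqrt t+3t^{1/3}\qquad(t\ge121).
\end{equation}
They also show that $\sum_{p\le y}(\log p)/p<\log y$ for $y>1$. Hence $\sum_{p\le y}\log p/(p-1)\le\log y+0.76$ for $y\ge1$. The Brun--Titchmarsh inequality \cite[Theorem 2]{MV} states that $\pi(y+h)-\pi(y)\le2h/\log h$ for $y>0$ and $h>1$. By \cite[Lemma 3.5]{Ra} and the classical lower bound,
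\begin{equation}\label{G}
\log y\le\sum_{m\le y}\frac{\mu^2(m)}{\varphi(m)}\le\log y+1.48\qquad(y\ge1).
\end{equation}

\smallskip\noindent\emph{Van der Corput's test} \cite[Chapter 1, Theorem 2.7]{KN}. If $a<b$ are integers and $\phi$ is a real $C^2$ function with $|\phi''|\ge\sigma>0$ on $[a,b]$, then
\begin{equation}\label{vdC}
\Big|\sum_{a\le n\le b}e(\phi(n))\Big|\le\big(|\phi'(b)-\phi'(a)|+2\big)\big(4\sigma^{-1/2}+3\big).
\end{equation}

\subsection{Organization and notation}
Section \ref{S2} reduces Theorem \ref{T1} to a bound for a sum over zeros. Section \ref{S3} proves that bound and Theorem \ref{T4}. Section \ref{S4} treats the other sums and the products.

RH is in force from now on. Zeros $\rho=\frac12+i\gamma$ are counted with multiplicity. We write $\LL=\log x$, $e(t)=e^{2\pi it}$ and $\Delta(x)=(\psi(x)-x)/\sqrt x$. The symbol $O^*(g)$ stands for a quantity of modulus at most $g$.

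\section{Proof of Theorem \ref{T1}}\label{S2}

The proof rests on the following estimate.

\begin{proposition}\label{P}
Let $x\ge10^{19}$. Then $|\Delta(x)|\le\Phi_1(x)-1.2$. Under GRH we also have $|\Delta(x)|\le\Phi_2(x)-1.2$.
\end{proposition}

We first relate all the error terms to $\Delta$.

\begin{lemma}\label{transfer}
For $x\ge10^8$, each of
\[
\sqrt x\LL|E_\lambda(x)|,\quad\sqrt x\LL|E_P(x)|,\quad\sqrt x|E_\Upsilon(x)|,\quad\sqrt x|E_{\wpsi}(x)|,\quad|\vartheta(x)-x|/\sqrt x
\]
is at most $|\Delta(x)|+1.16+4.5x^{-1/6}$.
\end{lemma}

\begin{proof}
Let $I(x)=\int_x^\infty(\psi(t)-t)t^{-2}dt$. Partial summation and \eqref{vM} give, for $x\ge2$,
\begin{equation}\label{Ix}
E_{\wpsi}(x)=\frac{\Delta(x)}{\sqrt x}-I(x),\qquad|I(x)|\le\frac{0.0462}{\sqrt x}+\frac{\log2\pi}x .
\end{equation}
Similarly, with the decreasing function $k(t)=(1+\log t)/\log^2t$,
\[
E^*(x):=\sum_{1<n\le x}\frac{\Lambda(n)}{n\log n}-\log\LL-\gamma_0=\frac{\Delta(x)}{\sqrt x\LL}+\int_x^\infty k(t)\,dI(t).
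\]
Integrating by parts bounds the last integral by $2k(x)\sup_{t\ge x}|I(t)|\le0.1/(\sqrt x\LL)$.

Put $\mathcal P(x)=\sum_{p^j>x,\,j\ge2}p^{-j}\log p$. Then $E_\Upsilon=E_{\wpsi}+\mathcal P$. Both $E_\lambda-E^*$ and $E_P-E^*$ are sums of $1/(jp^j)$ over certain $p^j>x$ with $j\ge2$, so they lie in $[0,\mathcal P(x)/\LL]$. By \eqref{RSpp},
\[
0\le\mathcal P(x)=\int_x^\infty\frac{\psi(t)-\vartheta(t)}{t^2}\,dt-\frac{\psi(x)-\vartheta(x)}x\le\frac{1.06+4.5x^{-1/6}}{\sqrt x}.
\]
This proves the first four bounds, and the fifth follows from \eqref{RSpp}.
\end{proof}

Now let $x\ge10^{19}$, so that $\LL\ge43.749$, and put $\delta=\LL/(4\sqrt x)<3.5\cdot10^{-9}$. We smooth with the triangular probability densities
\[
q_\pm(v)=\delta^{-2}\max(0,\delta-|v\mp0.3\delta|),\qquad
\hat q_\pm(s):=\int e^{sv}q_\pm(v)\,dv=e^{\pm0.3\delta s}\Big(\frac{\sinh(s\delta/2)}{s\delta/2}\Big)^2 .
\]
Define
\[
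Z(x)=2\max_\pm\Big|\sum_{\gamma>0}\frac{\hat q_\pm(\rho)}\rho\,x^{i\gamma}\Big|.
\]

\begin{lemma}\label{smooth}
For $x\ge10^{19}$ we have $|\Delta(x)|\le Z(x)+0.13217\LL+0.023$.
\end{lemma}

\begin{proof}
We claim that every interval $(y,y+h]\subset[xe^{-\delta},xe^\delta]$ satisfies
\begin{equation}\label{BT}
\psi(y+h)-\psi(y)\le4h+0.09\sqrt x .
\end{equation}
Suppose first that $h\ge\sqrt x/100$, so that $\log h\ge17.26$. The primes contribute at most $2h(\LL+\delta)/\log h$, and
\[
\frac{2h\LL}{\log h}-4h=\frac{4h\log(\sqrt x/h)}{\log h}\le\frac{4\sqrt x}{17.26\,e}<0.086\sqrt x.
\]
The term involving $\delta$ and the higher prime powers add less than $\LL^3<10^{-4}\sqrt x$. If $h<\sqrt x/100$, we enlarge the interval to that length, and the same estimate gives at most $0.052\sqrt x$. This proves \eqref{BT}.

On $v<0$, the density $q_+$ has mass $0.245$, and $\int_{v<0}|v|q_+(v)\,dv=0.7^3\delta/6$. Monotonicity of $\psi$ and \eqref{BT} therefore give
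\[
\psi(x)\le\int\psi(xe^v)q_+(v)\,dv+0.22867\,\delta x+0.02205\sqrt x .
\]
By \eqref{vM}, the integral is at most $x+0.3\delta x+\delta^2x+\sqrt x\,Z(x)+\log2\pi$. The density $q_-$ gives the lower bound in the same way, with at most $\delta^2x$ in second-order terms. Finally, $\delta x=\LL\sqrt x/4$ and $\delta^2x+\log2\pi<10^{-6}\sqrt x$.
\end{proof}

The next lemma is proved in Section \ref{S3}.

\begin{lemma}\label{Z}
Let $c_0=3-2\gamma_0-2\log(\pi/2)=0.94240\ldots$ and
\[
Z_0(x)=\frac{(\LL-2\log\LL+c_0)^2}{8\pi}+0.195.
\]
{\rm(i)} For $x\ge10^{19}$ we have $Z(x)\le2\max_\pm\sum_{\gamma>0}|\hat q_\pm(\rho)/\rho|\le Z_0(x)$.

\noindent{\rm(ii)} Under GRH, for $\LL\ge10^4$,
\[
Z(x)\le Z_0(x)+1-\frac{\LL^2}{8\pi}\Big(0.003-1.1\frac{\log\LL}\LL\Big).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{P}]
We have
\begin{align*}
&(\LL-2\log\LL+3)^2-(\LL-2\log\LL+c_0)^2-8\pi\cdot0.13217\LL\\
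&\qquad\ge0.7932\LL-8.23\log\LL+8.11.
\end{align*}
The right side increases for $\LL\ge43.749$, and there it exceeds $11.7>8\pi\cdot0.46$. Hence
\begin{equation}\label{Z0}
Z_0(x)+0.13217\LL+0.023\le\Phi_1(x)-1.2 .
\end{equation}
With Lemmas \ref{smooth} and \ref{Z}(i), this proves the first claim.

For the second, put $\alpha=(2\log\LL-3)/\LL$, which decreases in our range. Then
\[
8\pi\Phi_1(x)/\LL^2=1-2\alpha+\alpha^2+8\pi/\LL^2 .
\]
This is at most $1-1.7\alpha$ for $\LL\ge43$, and at most $1-1.99\alpha$ for $\LL\ge5000$. Also $\alpha>0.0028$ for $\LL\le5000$, and $\alpha>0.00154$ for $\LL\le10^4$. Thus $\Phi_1\le\Phi_2$ when $43\le\LL\le10^4$, which settles that range.

For $\LL\ge10^4$ we have $1.99\alpha\ge3(\log\LL)/\LL$. Lemma \ref{smooth}, Lemma \ref{Z}(ii) and \eqref{Z0} then give
\[
|\Delta(x)|\le\frac{\LL^2}{8\pi}\Big(0.997-1.9\frac{\log\LL}\LL\Big)\le\Phi_2(x)-1.2 .\qedhere
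\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Write $\mathcal E=\sqrt x\LL|E_\lambda(x)|$. For $x\ge10^{19}$, Lemma \ref{transfer} gives $\mathcal E\le|\Delta(x)|+1.17$, and Proposition \ref{P} applies. For $10^8\le x\le10^{19}$, Lemma \ref{transfer} and \eqref{Bu} give $\mathcal E\le2.31$, while $\Phi>10$. For $x\le10^8$, \eqref{RSsmall} gives $\mathcal E<2$. Since $\Phi_2>2.08$ for $x\ge1400$ and $\Phi_1>2$ for $x\ge e^6$, only part (i) for $2\le x\le e^6$ remains.

The function $\Phi_1$ has its minimum at $x=e^2$, where it exceeds $1.51$, and $\Phi_1>1.757$ for $x\ge71$. The computation recorded in \cite[Table 13]{BFKNW} gives $\mathcal E\le1.464$ on $[e,e^4]$ and $\mathcal E\le1.756$ on $[e^4,e^6]$. On $[2,e]$ we have $0<E_\lambda<0.606$, so $\mathcal E<1$.

It remains to consider $[e^4,71)$. The function $E_\lambda$ is positive there and decreases between primes. Its values at $e^4$, $59$, $61$ and $67$ are below $0.033$, $0.031$, $0.039$ and $0.032$ respectively. Hence $\mathcal E<0.039\sqrt{71}\log71<1.41$.
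\end{proof}

\section{Bounding weighted sums over zeros}\label{S3}

\subsection{The bound without cancellation}

\begin{proof}[Proof of Lemma \ref{Z}(i)]
Let $F(y)=(\sin y/y)^2$ and $\phi(t)=F(t\delta/2)/t$. Since $|\sinh(\rho\delta/2)|^2=\sinh^2(\delta/4)+\sin^2(\gamma\delta/2)$, we have
\begin{equation}\label{qhat}
|\hat q_\pm(\rho)/\rho|\le e^\delta\big(\phi(\gamma)+0.26\gamma^{-3}\big).
\end{equation}
For $0<\Re z<2$,
\[
\int_0^\infty F(y)y^{z-1}dy=\frac{2^{-z}\Gamma(1+z)\cos(\pi z/2)}{z(1-z)(1-z/2)} .
\]
Near $z=0$, the right side is $z^{-1}\exp(a_1z+a_2z^2+\cdots)$, with $a_1=\frac32-\gamma_0-\log2$ and $a_2=\frac58-\frac{\pi^2}{24}<0.2138$.

Put $y_0=\pi\delta$ and $K=a_1-\log y_0$, so that $2K=\LL-2\log\LL+c_0$. Then
\[
\int_{y_0}^\infty F(y)\Big(\frac y{y_0}\Big)^z\frac{dy}y=\frac{\exp(Kz+a_2z^2+\cdots)-1}z+\int_0^{y_0}(1-F(y))\Big(\frac y{y_0}\Big)^z\frac{dy}y .
\]
Differentiate at $z=0$. The last integral has a negative derivative, so
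\[
\frac1{2\pi}\int_{2\pi}^\infty\phi(t)\log\frac t{2\pi}\,dt\le\frac{K^2}{4\pi}+\frac{a_2}{2\pi}\le\frac{K^2}{4\pi}+0.0341 .
\]
The range $[2\pi,4\pi]$ accounts for more than $0.0382$ of the left side. By \eqref{NT},
\[
\sum_{\gamma>0}\phi(\gamma)=\frac1{2\pi}\int_{4\pi}^\infty\phi(t)\log\frac t{2\pi}\,dt-Q(4\pi)\phi(4\pi)-\int_{4\pi}^\infty Q(t)\phi'(t)\,dt .
\]
Here $-Q(4\pi)=2\log2-\frac98$, so the middle term is at most $0.0208$. With $y=t\delta/2$, we have $t^2|\phi'(t)|=|yF'(y)-F(y)|\le1+4\sqrt y$. The last term is therefore at most
\[
0.28\,\frac{1+\log4\pi}{4\pi}+2.1\sqrt\delta<0.0789.
\]
Thus $2\sum_{\gamma>0}\phi(\gamma)\le K^2/(2\pi)+0.192$. The remaining terms in \eqref{qhat} add less than $0.002$.
\end{proof}

\subsection{The weight}
Until the proof of Theorem \ref{T4} is complete, we assume its hypotheses and write $W=W_T$. In particular, $\LL\ge10^4$ and $0.4\LL\le\log T\le0.5\LL$. Partial summation from \eqref{NT} gives
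\begin{equation}\label{counts}
\begin{gathered}
\sum_{\gamma>0}W(\gamma)=\frac T\pi\Big(\log T+\frac32-\gamma_0-\log2\pi\Big)+O^*(\LL),\\
\sum_{\gamma>0}e^{-\gamma/T}\le T\LL,\qquad\sum_{\gamma>0}\gamma W(\gamma)\le T^2\LL .
\end{gathered}
\end{equation}

Put
\[
Y=\LL^{10},\qquad R=\sqrt T/Y,\qquad V=xY/T^2\ge1,
\]
so that $w=\log(R/V)$. Let $\mathcal S$ be the set of coprime pairs $(l,m)$ of positive integers with $m$ squarefree, $lm\le R$ and $m/l\ge V$. Define
\[
\beta_{l,m}=\frac{\mu(m)}{\varphi(m)}\sqrt{\frac ml},\qquad S=\sum_{\mathcal S}\beta_{l,m}^2 .
\]
Since $m/\varphi(m)\le\LL$ and $|\mathcal S|\le R\LL$, \eqref{G} and Cauchy's inequality give
\begin{equation}\label{beta}
S\le\LL^3,\qquad\sum_{\mathcal S}|\beta_{l,m}|\le\sqrt R\,\LL^2 .
\end{equation}

Let $\tau=\tan(1/T)$ and $g(y)=y^2e^{-y}$. For $\varrho>0$, consider the test function
\[
f_\varrho(u)=c\,g(2\pi\tau\varrho u)\,e(-\varrho u),\qquad c=(T\tau)^{-2}\cos^{-5/2}(1/T)=1+O^*(2T^{-2}).
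\]
Its Mellin transform is
\[
\tilde f_\varrho(s)=c\tau^2(2\pi\varrho)^{-s}\Gamma(s+2)(\tau+i)^{-s-2}=\varrho^{-s}\tilde f_1(s).
\]
In particular, $|\tilde f_\varrho(0)|+|\tilde f_\varrho(1)|\le(2+1/\varrho)T^{-2}$. From $|\Gamma(\frac12+it)|^2=\pi/\cosh\pi t$ we get
\[
|\tilde f_1(\tfrac12+it)|=T^{-2}e^{-t/T}\bigg(\frac{(t^2+\frac14)(t^2+\frac94)}{1+e^{-2\pi t}}\bigg)^{1/2}.
\]
This differs from $W(t)$ by at most $2T^{-2}e^{-t/T}$ when $t>14$, and it is at most $T^{-2}e^{-|t|}$ when $t<-14$. Let $\Theta(t)=\tilde f_1(\frac12+it)/|\tilde f_1(\frac12+it)|$. By \eqref{counts},
\begin{equation}\label{link}
\sum_{\gamma>0}W(\gamma)\Theta(\gamma)\varrho^{-i\gamma}=\sqrt\varrho\sum_\rho\tilde f_\varrho(\rho)+O^*(1).
\end{equation}
Our weight is
\[
B(t)=\Theta(t)\sum_{\mathcal S}\beta_{l,m}(l/m)^{-it}.
\]

\subsection{Three mean values}

\begin{lemma}\label{mean}
We have $\displaystyle\sum_{\gamma>0}W(\gamma)B(\gamma)=-\frac T\pi S+O^*(T)$.
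\end{lemma}

\begin{proof}
We first show that, for $(l,m)\in\mathcal S$ and $1\le X\le x$,
\begin{equation}\label{major}
\sum_n\Lambda(n)g(n/X)e(-nl/m)=\frac{2\mu(m)}{\varphi(m)}X+O^*\big(40\LL^2\sqrt{mX}\big).
\end{equation}
This is the only place where GRH is used.

Let $\chi$ be a primitive character of conductor at most $m$, possibly the trivial one, and let $\xi(s)$ be its completed entire $L$-function. Take $s=\frac12+\LL^{-1}+it$ and $s_0=2+it$. Every zero $\rho'$ of $\xi$ lies on the critical line, so $|s-\rho'|\ge2|s_0-\rho'|/(3\LL)$. Hadamard's formula therefore gives
\[
\Big|\frac{\xi'}\xi(s)-\frac{\xi'}\xi(s_0)\Big|\le\frac{3\LL}2\sum_{\rho'}\frac{3/2}{|s_0-\rho'|^2}=\frac{3\LL}2\Re\frac{\xi'}\xi(s_0).
\]
At both points we have $|\xi'/\xi-L'/L|\le\frac12\log m+9+|t|$, and $|L'/L(s_0,\chi)|<0.57$. It follows that $|L'/L(s,\chi)|\le\LL^2(1+|t|)$.

The Mellin transform of $g$ is $\Gamma(s+2)$, and $\frac1{2\pi}\int(1+|t|)|\Gamma(s+2)|\,dt<13$ on the line $\Re s=\frac12+\LL^{-1}$. Moving the contour to that line, we find
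\[
\sum_n\Lambda(n)\chi(n)g(n/X)=2X\,1_{\chi=1}+O^*(36\LL^2\sqrt X).
\]
Since $g(y)\le5\min(y^2,y^{-2})$, the powers of primes dividing $m$ contribute at most $14\log m$ to any such sum. For $(n,m)=1$, expand $e(-nl/m)$ in characters modulo $m$. The Gauss sums have modulus at most $\sqrt m$, and the principal one equals $\mu(m)$. This proves \eqref{major}.

Now apply \eqref{Weil} to $f_\varrho$ with $\varrho=l/m\in[1/R,1]$. We have $\int|f_\varrho(u)|\,du/u=c$, and $|f_\varrho|+|f_\varrho'|\le10^4T^{-2}$ on $[\frac12,2]$. Thus $|\mathcal I(f_\varrho)|\le3$, by \eqref{arch} with $\epsilon=1$. The terms $\tilde f_\varrho(0)$, $\tilde f_\varrho(1)$ and $\sum\Lambda(n)f_\varrho(1/n)/n$ total at most $1$. The remaining term is given by \eqref{major} with $X=m/(2\pi\tau l)$. Hence, by \eqref{link},
\[
\sum_{\gamma>0}W(\gamma)\Theta(\gamma)(l/m)^{-i\gamma}=-\frac T\pi\beta_{l,m}+O^*\big(\LL^3\sqrt{mT}\big).
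\]
Multiply by $\beta_{l,m}$ and sum over $\mathcal S$. The total error is at most
\[
\LL^4\sqrt T\sum_{lm\le R}l^{-1/2}\le3\LL^4\sqrt T\,R\le T.\qedhere
\]
\end{proof}

\begin{lemma}\label{twist}
We have $\displaystyle\Big|\sum_{\gamma>0}W(\gamma)x^{-i\gamma}B(\gamma)\Big|\le T$.
\end{lemma}

\begin{proof}
This time take $\varrho=xl/m$, and write $\beta_\varrho=\beta_{l,m}$. Then $T^{3/2}\le\varrho\le T^2/Y$, so $D=2\pi\tau\varrho$ lies in $[\sqrt T,T]$.

We have $\int|f_\varrho(u)|\,du=2c/D$. On $[\frac12,2]$ we have $|f_\varrho|+|f_\varrho'|\le T^5e^{-D/2}$, and $\sum\Lambda(n)|f_\varrho(n)|\le T^{-2}$. By \eqref{Weil} and \eqref{arch} with $\epsilon=1$,
\[
\sum_\rho\tilde f_\varrho(\rho)=-\sum_n\frac{\Lambda(n)}nf_\varrho(1/n)+O^*(6/D).
\]
Note that $6\sqrt\varrho/D\le T^{1/4}$. With $h(y)=y^{5/2}e^{-y}$, \eqref{link} and \eqref{beta} show that the quantity in the lemma is at most $\sqrt T\,(|\Sigma|+1)$, where
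\[
\Sigma=\sum_n\frac{\Lambda(n)}{\sqrt n}\sum_\varrho\beta_\varrho\,h(2\pi\tau\varrho/n)\,e(-\varrho/n).
\]

Split $\Sigma$ into boxes $P<\varrho\le2P$, $N<n\le2N$, where $P$ and $N$ are powers of $2$. Put $y=P/(NT)$ and $y^*=\max(y,1/y)$, so that $N\le T/(Yy)$. In such a box, the argument of $h$ lies in $[3y,13y]$. Hence $h\le H:=610\,(y^*)^{-5/2}$.

If $\varrho=xl/m>P$, then $m^2=lm\cdot m/l<Rx/P$. Two distinct points of the box therefore satisfy
\[
|\varrho-\varrho'|\ge\frac x{mm'}>\frac PR .
\]
Put $U=|\varrho-\varrho'|/N$. For any interval $J\subset(N,2N]$, we claim that
\begin{equation}\label{expsum}
\Big|\sum_{n\in J}e\Big(\frac{\varrho'-\varrho}n\Big)\Big|\le22\Big(\sqrt U+\frac N{\sqrt U}\Big).
\end{equation}
This is trivial if $N\le\sqrt U$. Otherwise it follows from \eqref{vdC}, which gives the bound $(U/N+2)(8N/\sqrt U+3)$.

The product $h(2\pi\tau\varrho/n)h(2\pi\tau\varrho'/n)$ is unimodal in $n$, so its level sets are intervals. Inserting it in \eqref{expsum} therefore costs a factor of at most $H^2$. A given $\varrho$ has at most $R$ neighbours on each side, and the $j$th one has $jyT/R\le U\le yT$. Expanding the square, and using $2|\beta_\varrho\beta_{\varrho'}|\le\beta_\varrho^2+\beta_{\varrho'}^2$, we obtain
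\begin{align*}
\sum_{N<n\le2N}\Big|\sum_{P<\varrho\le2P}\beta_\varrho h(2\pi\tau\varrho/n)e(-\varrho/n)\Big|^2
&\le H^2S\Big(N+44R\sqrt{yT}+\frac{88NR}{\sqrt{yT}}\Big)\\
&\le46H^2S\,\frac TY\,(y^*)^{3/2}.
\end{align*}
Also $\sum_{N<n\le2N}\Lambda(n)^2/n\le\log^2(2N)\le\LL^2y^*$. By Cauchy's inequality, the box contributes at most
\[
4270\,\LL\,(y^*)^{-5/4}\sqrt{ST/Y}.
\]
For fixed $P$, the sum of $(y^*)^{-5/4}$ over $N$ is less than $3.5$, and there are at most $\LL/2$ values of $P$. Hence $|\Sigma|\le\LL^3\sqrt{ST/Y}\le\sqrt T/100$, by \eqref{beta}.
\end{proof}

\begin{lemma}\label{square}
We have
\[
\sum_{\gamma>0}W(\gamma)|B(\gamma)|^2\le\frac T\pi\sum_{\mathcal S}\beta_{l,m}^2\Big(\log T+2\log\frac Rm+2\Big)+T.
\]
\end{lemma}

\begin{proof}
Write $\omega^z=e^{iz(\pi-1/T)}$, and put
\[
\kappa(u)=\frac{\omega^{3/2}u}{\pi T^2(1+\omega u)^3},\qquad\text{so that}\qquad
\tilde\kappa(s)=\frac{\omega^{1/2-s}\,\Gamma(1+s)\Gamma(2-s)}{2\pi T^2}.
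\]
On the critical line,
\[
W_*(t):=\tilde\kappa(\tfrac12+it)=\frac{(t^2+\frac14)e^{-t/T}}{T^2(1+e^{-2\pi t})} .
\]
This is positive for all $t$, and it is at least $W(t)$ for $t>0$. It therefore suffices to bound
\begin{equation}\label{quad}
\sum_{\mathcal S\times\mathcal S}\beta_{l,m}\beta_{l',m'}\,G\Big(\frac{l/m}{l'/m'}\Big),\qquad\text{where}\quad G(r)=\sum_\rho W_*(\gamma)r^{i\gamma}.
\end{equation}
By \eqref{counts}, $G(1)\le(T/\pi)\log T$. Also $G(1/r)=\overline{G(r)}$.

Let $r=a/b>1$ be one of the ratios in \eqref{quad}, written in lowest terms. Then $ab\le R^2$. Since $l\le m$, we have $l\le\sqrt R$, and so $a\le R^{3/2}$. We claim that
\begin{equation}\label{Landau}
G(r)=-\kappa(1)\frac{\Lambda(r)}{\sqrt r}+O^*(5R),
\end{equation}
where $\Lambda(r)=0$ for non-integral $r$. Here $\kappa(1)=\pi^{-1}T^{-2}(2\sin\frac1{2T})^{-3}$ is positive and at most $(1+T^{-2})T/\pi$.

From $|1+\omega u|^2=1-2u\cos(1/T)+u^2$ we get
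\[
|\kappa(u)|\le\frac u{\pi T^2|1-u|^3},\qquad|\kappa'(u)|\le\frac{1+2u}{\pi T^2|1-u|^4},
\]
and
\[
\int_0^\infty|\kappa(u)|\frac{du}u=\frac1{\pi T^2(1-\cos(1/T))}<1 .
\]
Apply \eqref{Weil} to $f(u)=\kappa(u/r)$, for which the left side is $\sqrt r\,G(r)$. The terms on the right are as follows.
\begin{itemize}
\item The term $n=r$ gives the main term of \eqref{Landau}.
\item For the other $n\le2r$, we have $|f(n)|\le2a^3/(\pi T^2|a-nb|^3)$. These terms total at most $2\LL a^3T^{-2}$.
\item The terms with $n>2r$ total at most $2a^2T^{-2}$.
\item The terms $\tilde f(0)$, $\tilde f(1)$ and $\sum\Lambda(n)f(1/n)/n$ total at most $2$.
\item Take $\epsilon=1/(2a)$ in \eqref{arch}. For $u\le1+\epsilon$ we have $u/r\le1-\epsilon$. Hence $|\mathcal I(f)|\le4a+(\LL+16)a^3T^{-2}$.
\end{itemize}
Since $a/\sqrt r=\sqrt{ab}\le R$ and $a^3T^{-2}\le\sqrt R$, the claim follows. By \eqref{beta}, the errors in \eqref{Landau} contribute at most $5R^2\LL^4\le T$ to \eqref{quad}.

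It remains to consider the pairs with $l/m=p^j\,l'/m'$, where $j\ge1$. If $p\nmid m'$, then $m=m'$. Such pairs contribute negatively, and we discard them. If $p\mid m'$, then $m'=pm$ and $l=p^{j-1}l'$ with $p\nmid l'$. In this case $(l,m)$ and $p$ determine $(l',m')$, we have $p\le R/m$, and
\[
-\beta_{l,m}\beta_{l',m'}\frac{\log p}{p^{j/2}}=\beta_{l,m}^2\frac{\log p}{p-1}.
\]
Counting both orders, these pairs contribute at most $2\kappa(1)\sum_{\mathcal S}\beta_{l,m}^2(\log(R/m)+0.76)$. The lemma follows.
\end{proof}

\subsection{The bound with cancellation}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $\nu=1/(\log T+w+2)$. We use Lemma \ref{twist} and then the inequality $|z|\le(1+|z|^2)/2$:
\begin{align*}
\Big|\sum_{\gamma>0}W(\gamma)x^{-i\gamma}\Big|&\le\sum_{\gamma>0}W(\gamma)|1+\nu B(\gamma)|+\nu T\\
&\le\sum_{\gamma>0}W(\gamma)\Big(1+\nu\Re B(\gamma)+\frac{\nu^2}2|B(\gamma)|^2\Big)+\nu T .
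\end{align*}
Write $y=\log(m/V)\in[0,w]$, so that $\log(R/m)=w-y$. Lemmas \ref{mean} and \ref{square} give
\begin{equation}\label{gain}
\sum_{\gamma>0}W(\gamma)-\Big|\sum_{\gamma>0}W(\gamma)x^{i\gamma}\Big|\ge\frac{\nu T}\pi\Big(\sum_{\mathcal S}\beta_{l,m}^2\Psi(y)-7\Big),
\end{equation}
where $\Psi(y)=\frac12(1+\nu(2y-w))$ lies in $[0,1]$.

For given $m$, the variable $l$ runs over the integers coprime to $m$ up to $z=\exp(\min(y,w-y))$. The sum of their reciprocals is at least $(\varphi(m)/m)\log z$. Hence
\[
\sum_{\mathcal S}\beta_{l,m}^2\Psi(y)\ge\sum_{V\le m\le R}\frac{\mu^2(m)}{\varphi(m)}\min(y,w-y)\Psi(y).
\]
The function $\min(y,w-y)\Psi(y)$ is log-concave on $[0,w]$. It is at most $w/2$, and its integral is $w^2/8$. Its level sets are intervals, and applying \eqref{G} to each of them shows that the last sum is at least $w^2/8-0.74w$. For $w\ge12$ we have $w^2/8-0.74w-7\ge(w-12)^2/8$. The theorem now follows from \eqref{gain}.
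\end{proof}

\begin{proof}[Proof of Lemma \ref{Z}(ii)]
Regard $v=w-12$ as a function of $T$. Let $T_1$ be the height at which $v=0$, and let $T_2=\sqrt x/\LL^4$. At $T_2$ we have $v\ge\LL/4-32\log\LL$. Define
\[
\varpi(\gamma)=\frac\gamma2\int_{T_1}^{T_2}W_T(\gamma)\frac{dT}{T^2}.
\]
The same expression with the integral taken over $(0,\infty)$ equals $1$, so $0\le\varpi\le1$. By \eqref{counts}, $\sum_{\gamma>0}\varpi(\gamma)\le T_2\LL/2$. Also
\[
\Big|\frac{\hat q_\pm(\rho)}\rho-\frac1{i\gamma}\Big|\le\varepsilon(\gamma):=2\delta+\frac1{2\gamma^2},\qquad\text{and}\qquad4\sum_{\gamma>0}\varpi(\gamma)\varepsilon(\gamma)<1 .
\]

Split each term of $Z(x)$ in the proportions $1-\varpi$ and $\varpi$. Estimate the first part by its absolute value. In the second part, replace $\hat q_\pm(\rho)/\rho$ by $1/(i\gamma)$. Part (i) then gives
\begin{align*}
Z(x)&\le Z_0(x)+1-2\Big(\sum_{\gamma>0}\frac{\varpi(\gamma)}\gamma-\Big|\sum_{\gamma>0}\frac{\varpi(\gamma)}\gamma x^{i\gamma}\Big|\Big)\\
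&\le Z_0(x)+1-\int_{T_1}^{T_2}\Big(\sum_{\gamma>0}W_T(\gamma)-\Big|\sum_{\gamma>0}W_T(\gamma)x^{i\gamma}\Big|\Big)\frac{dT}{T^2}.
\end{align*}
We have $dT/T=0.4\,dv$, and
\[
\log T+w+2=0.4\LL+1.4v+8\log\LL+18.8\le0.41\LL+1.4v .
\]
By Theorem \ref{T4} and the substitution $v=\LL y$, the last integral is at least
\[
\frac{\LL^2}{8\pi}\int_0^{\frac14-\frac{32\log\LL}\LL}\frac{y^2\,dy}{1.025+3.5y}.
\]
On $[0,\frac14]$ the integrand is below $0.033$, and $32\cdot0.033<1.1$. Finally, Jensen's inequality gives
\[
\int_0^{1/4}\frac{y^2\,dy}{1.025+3.5y}\ge\frac{1/192}{1.025+3.5\cdot\frac3{16}}>0.003 .\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{T2} and \ref{T3}}\label{S4}

Consider first the five normalized errors of Lemma \ref{transfer}, together with $|\Delta(x)|$. For $x\ge10^{19}$, that lemma and Proposition \ref{P} bound all six by $\Phi(x)-0.03$. For $10^8\le x\le10^{19}$, the lemma and \eqref{Bu} bound them by $2.31$, while $\Phi(x)>10$.

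For $1400\le x\le10^8$ we have $\Phi(x)>2.08$. In this range \eqref{RSsmall} handles $E_\Upsilon$ and $\vartheta$, while \eqref{Bu} and \eqref{Ix} handle $\psi$ and $E_{\wpsi}$. This proves Theorem \ref{T2}.

The two quantities in Theorem \ref{T3} are $|e^{\mp E_P(x)}-1|$. For $x\le10^8$, both are below $2/(\sqrt x\LL)$, by \eqref{RSsmall}. For $x\ge10^8$, both are at most $|E_P|+E_P^2$. Since $\sqrt x\LL E_P^2\le\Phi(x)^2/(\sqrt x\LL)<0.001$, the margins obtained above suffice. \qed

\section{Concluding remarks}

The value $0.997$ has not been optimized. We discarded the negative terms in Lemma \ref{square}, and Lemma \ref{twist} uses only the second derivative test.

The restriction to heights above $x^{2/5}$ is more serious. Lemma \ref{twist} needs both $m/l\ge xY/T^2$ and $lm\le\sqrt T/Y$, and these are incompatible at lower heights. The zeros below $x^{2/5}$ account for $16/25$ of Schoenfeld's constant, and our argument says nothing about them. The bound $E_\lambda(x)=o(\log x/\sqrt x)$ would follow from cancellation in $\sum W_T(\gamma)x^{i\gamma}$ at every height $T\ge x^\epsilon$, of the kind conjectured in \cite{FSZ}. That problem remains open.

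\end{document}
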